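\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Ques}{Question}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem*{thme}{Theorem E}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\artanh}{\operatorname{artanh}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Elusive codes and decoding regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decoding region of an $s$-error-correcting code is the union of the balls of radius $s$ about its codewords. We show that for $s\geq4$, over any alphabet, two distinct $s$-error-correcting codes have distinct decoding regions, unless they are translates of the binary repetition code of length $2s+1$. When the region is the whole space this is the non-existence theorem for perfect codes.

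We also show that for $s\geq 4$ two such codes never have the same set of $s$-neighbours. Hence there is no $s$-elusive code with $s\geq4$ and minimum distance at least $2s+1$. Hawtin's examples with $s=1,2,3$ show that the bound on $s$ is sharp.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

In \cite{Haw}, Hawtin introduced the notion of an \emph{$s$-elusive code}. The \emph{$s$-neighbours} of a code $C$ in the Hamming graph $H(n,q)$ are the vertices at distance exactly $s$ from $C$, and $C$ is $s$-elusive if some other code, equivalent to $C$, has the same $s$-neighbours. The case $s=1$ had arisen earlier in the study of neighbour-transitive codes \cite{GP,HGP}.

Hawtin showed that an $s$-elusive code which corrects $s$ errors gives rise to a design. He constructed infinite families of such codes for $s=1$ and $s=2$, and a single example for $s=3$. Whether any exist for $s\geq4$ has remained open. In this paper we settle this question, together with a companion question about perfect codes.

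{\bf Recovering a code from its neighbours}: We prove that for $s\geq4$ no two $s$-error-correcting codes, equivalent or not, have the same $s$-neighbours. Some hypothesis on the minimum distance is needed here, since two antipodal balls of radius $r$ in $H(2r+2s,2)$ have the same $s$-neighbours.

{\bf Recovering a code from its decoding region}: An $s$-error-correcting code is perfect if its decoding region is the whole space. For $s\geq3$ the only perfect codes are, up to equivalence, the binary Golay code and the binary repetition codes of odd length. This is due to van Lint, Tiet\"av\"ainen, and Zinoviev and Leontiev when $q$ is a prime power \cite{vL,Tie,ZL}, and to Bannai, Reuvers, Best and Hong in general \cite{Ban,Reu,Best,Hong}. The proofs for $q=2$ rest on the sphere packing condition, and so they say nothing about tilings of a proper subset of the space. For $s=1$, two tilings of the same subset form what is called a \emph{perfect bitrade}, and these exist for many lengths at which perfect codes do not (see \cite{MS}). We prove that this never happens for $s\geq4$.

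\subsection{The main theorems}

We now state our results; the notation is explained in Section~\ref{s:back}. Throughout, a code has at least two codewords, and no linearity is assumed.

\begin{thma}
Let $s\geq3$ and suppose that $C$ and $C'$ are distinct $s$-error-correcting codes in $H(n,q)$ with the same decoding region. Then $q=2$ and one of the following holds:
\begin{enumerate}
\item $n=2s+1$, and $C$ and $C'$ are translates of the repetition code;
\item $s=3$ and $n=(4^j+5)/3$ for some $j\geq3$.
\end{enumerate}
\end{thma}

The first length in (2) is $23$, where two translates of the Golay code give an example. Our second result is the analogue for spheres.

\begin{thmb}
Let $s\geq3$ and suppose that $C$ and $C'$ are distinct $s$-error-correcting codes in $H(n,q)$ with the same set of $s$-neighbours. Then $q=2$, $s=3$ and $n=(4^j+2)/3$ for some $j\geq3$. In particular, there is no $s$-elusive code with $s\geq4$ and minimum distance at least $2s+1$.
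\end{thmb}

Here the first length is $22$, which is that of Hawtin's $3$-elusive code.

The two situations can be treated together. For any $s\geq1$, we call two codes as in Theorem A a \emph{ball pair of radius $s$}, and two codes as in Theorem B a \emph{sphere pair of radius $s$}. The \emph{reduced length} of the pair is $m:=n-1$ in the first case and $m:=n$ in the second. The next result deals with radius $2$ and, for binary codes, determines exactly which lengths occur.

\begin{thmc}
The following hold:
\begin{itemize}
\item[(a)] If $H(n,q)$ contains a ball pair or a sphere pair of radius $2$ and reduced length $m$, then $4(q-1)(m-1)=q^2(u^2-1)$ for some positive integer $u$, all of whose prime divisors divide $q$.
\item[(b)] $H(n,2)$ contains a sphere pair of radius $2$ if and only if $n=4^j$ with $j\geq2$. It contains a ball pair of radius $2$ if and only if $n=4^j+1$ with $j\geq1$.
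\end{itemize}
\end{thmc}

Theorems A, B and C derive from a condition on the Krawtchouk polynomial $K^m_s$. For a set $X$ of integers $x_1<\dots<x_s$ we write
\begin{equation}\label{e:delta}
\Delta(X):=\prod_{1\leq k<l\leq s}\frac{x_l-x_k}{l-k},
\end{equation}
which is always a positive integer.

\begin{thmd}
Suppose that $H(n,q)$ contains a ball pair or a sphere pair of radius $s$ and reduced length $m$, and let $X$ be the set of zeros of $K^m_s$. The following hold:
\begin{itemize}
\item[(a)] $X$ consists of $s$ integers;
\item[(b)] every prime divisor of $\Delta(X)$ divides $q$.
\end{itemize}
\end{thmd}

For perfect codes, part (a) is Lloyd's theorem \cite{Llo}, which was extended to arbitrary alphabets by Lenstra \cite{Len} and Delsarte \cite{Del}. When $q\geq3$ and $s\geq3$ it is all that we need, by a theorem of Hong (Theorem~\ref{t:hong}). Hong's theorem does not cover $q=2$. There part (b) takes the place of the sphere packing condition, by way of our final result.

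\begin{thme}
Let $q=2$, $s\geq4$ and $m\geq2s$. Suppose that the set $X$ of zeros of $K_s^m$ consists of integers and that $\Delta(X)$ is a power of $2$. Then $m=2s$.
\end{thme}

Note that only the cases $q\geq3$ of Theorems A and B depend on Hong's theorem. The remaining arguments use only standard facts, and none of them needs a computer.

\subsection{Classifying pairs of codes}

Theorem A can be rephrased as a statement about tilings.

\begin{Cor}\label{c:tile}
Let $s\geq4$ and $n\geq2s+1$, with $(n,q)\neq(2s+1,2)$. Then a set of vertices of $H(n,q)$ has at most one partition into balls of radius $s$.
\end{Cor}

Our results therefore complete the classification of pairs of radius at least $4$. They do not complete it for smaller radii. For $s=2$ and $q\geq3$ we have only the necessary condition of Theorem C (a); this case includes the old problem of perfect $2$-error-correcting codes over arbitrary alphabets. For $s=3$ what remains is the following.

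\begin{Ques}\label{q:three}
Is there a binary ball pair or sphere pair of radius $3$ and reduced length $(4^j+2)/3$ for some $j\geq4$?
\end{Ques}

\subsection{Structure of the paper}

Section~\ref{s:back} collects what we need about codes and Krawtchouk polynomials. Theorem D is proved in Section~\ref{s:lloyd} and Theorem E in Section~\ref{s:zeros}. In Section~\ref{s:pairs} we deduce Theorems A, B and C, and we end with some remarks on the case $s=3$.

\section{Background}\label{s:back}

\subsection{Codes in Hamming graphs}

The \emph{Hamming graph} $H(n,q)$ has as its vertices the words of length $n$ over an alphabet of size $q\geq2$. The distance $d(\alpha,\beta)$ is the number of entries in which $\alpha$ and $\beta$ differ. We write $S_r(\alpha)$ for the \emph{sphere} of vertices at distance $r$ from $\alpha$, and $B_r(\alpha)$ for the \emph{ball} of vertices at distance at most $r$. For a set $C$ of vertices we put
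\[
S_r(C):=\bigcup_{\gamma\in C}S_r(\gamma),\qquad B_r(C):=\bigcup_{\gamma\in C}B_r(\gamma).
\]

A \emph{code} is a set of at least two vertices, and two codes are \emph{equivalent} if an automorphism of $H(n,q)$ maps one to the other. A code $C$ is \emph{$s$-error-correcting} if distinct codewords are at distance at least $2s+1$; this forces $n\geq2s+1$. The balls $B_s(\gamma)$ with $\gamma\in C$ are then disjoint, $B_s(C)$ is the \emph{decoding region} of $C$, and $S_s(C)$ is its set of $s$-neighbours.

\begin{Def}
Let $C$ and $C'$ be distinct $s$-error-correcting codes in $H(n,q)$. They form a \emph{ball pair} of radius $s$, with reduced length $m=n-1$, if $B_s(C)=B_s(C')$. They form a \emph{sphere pair} of radius $s$, with reduced length $m=n$, if $S_s(C)=S_s(C')$.
\end{Def}

Observe that $m\geq2s$, and that equality holds only for a ball pair with $n=2s+1$.

\subsection{Krawtchouk polynomials}

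The standard facts below can be found in \cite{Del} and \cite[Chapters 5, 6 and 21]{MWS}. The \emph{Krawtchouk polynomial}
\[
K^n_i(x):=\sum_{j=0}^i(-1)^j(q-1)^{i-j}\binom xj\binom{n-x}{i-j}
\]
has degree $i$ and leading coefficient $(-q)^i/i!$. For $i\leq n$ its zeros are simple and lie in the interval $(0,n)$. Moreover
\begin{equation}\label{e:sum}
K_0^n(x)+K_1^n(x)+\dots+K_s^n(x)=K_s^{n-1}(x-1).
\end{equation}

For a rational-valued function $f$ on the vertices of $H(n,q)$, define
\[
(A_if)(\alpha):=\sum_{\beta\in S_i(\alpha)}f(\beta).
\]
There are mutually orthogonal projections $E_0,\dots,E_n$, with sum the identity, such that
\begin{equation}\label{e:scheme}
A_i=\sum_{w=0}^nK_i^n(w)E_w,\qquad q^nE_w=\sum_{i=0}^nK_w^n(i)A_i.
\end{equation}
In particular, $q^nE_w$ maps integer-valued functions to integer-valued functions.

The following theorem was completed by Hong \cite{Hong}, building on \cite{Ban,Reu,Best}. It is usually phrased in terms of the Lloyd polynomial \eqref{e:sum}, and we state it only in the range that we need.

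\begin{Thm}\label{t:hong}
Let $q\geq3$, $s\geq3$ and $m\geq2s$. Then $K_s^m$ has a zero which is not an integer.
\end{Thm}

Now let $q=2$. Then $K_s^m(m-x)=(-1)^sK_s^m(x)$, so the zeros of $K_s^m$ are symmetric about $m/2$. We also have the difference equation
\begin{equation}\label{e:diff}
(m-x)K_s^m(x+1)+xK_s^m(x-1)=(m-2s)K_s^m(x).
\end{equation}
The monic polynomials $P_k(y):=k!\,K_k^m((m-y)/2)$ satisfy $P_0=1$, $P_1=y$ and
\begin{equation}\label{e:rec}
P_{k+1}=yP_k-k(m-k+1)P_{k-1}.
\end{equation}
Reading off the coefficient of $y^{s-2}$ in $P_s$, we find that the set $X$ of zeros of $K_s^m$ satisfies
\begin{equation}\label{e:squares}
\sum_{x\in X,\ x>m/2}(2x-m)^2=\sum_{k=1}^{s-1}k(m-k+1)\leq m\binom s2.
\end{equation}

\subsection{Products of differences}

Let $X$ be a set of integers $x_1<\dots<x_s$. The Vandermonde determinant gives
\[
\Delta(X)=\det\left(\binom{x_l}{i}\right)_{0\leq i<s,\ 1\leq l\leq s},
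\]
so $\Delta(X)$ is a positive integer. It is unchanged when $X$ is translated. In the same way, for any $q$,
\begin{equation}\label{e:det}
\det\bigl(K_i^n(x_l)\bigr)_{0\leq i<s,\ 1\leq l\leq s}=(-q)^{\binom s2}\Delta(X).
\end{equation}

\section{A Lloyd theorem for pairs of codes}\label{s:lloyd}

The aim of this section is to prove Theorem D. Throughout, $C$ and $C'$ are distinct $s$-error-correcting codes in $H(n,q)$. Interchanging them if necessary, we fix $\gamma\in C\setminus C'$. We write $f:=1_C-1_{C'}$ for the difference of the characteristic functions.

\begin{Lem}\label{l:escape}
For each $r$ with $0\leq r<s$ there is a vertex $\alpha_r\in S_r(\gamma)$ which does not lie in $B_r(C')$.
\end{Lem}

\begin{proof}
Suppose that $S_r(\gamma)\subseteq B_r(C')$. Any two vertices of $S_r(\gamma)$ are joined by a sequence in $S_r(\gamma)$ whose consecutive terms are at distance at most $2$: at each step we alter or move one of the $r$ entries that disagree with $\gamma$. On the other hand, balls of radius $r$ about distinct codewords of $C'$ are at distance at least $2s+1-2r\geq3$ from each other. Hence $S_r(\gamma)\subseteq B_r(\gamma')$ for a single $\gamma'\in C'$.

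Put $t:=d(\gamma,\gamma')\geq1$. Form $\alpha\in S_r(\gamma)$ by changing $r$ entries of $\gamma$, as many as possible of them being entries in which $\gamma$ and $\gamma'$ agree. If $r\leq n-t$, then $d(\alpha,\gamma')=t+r>r$. Otherwise $\alpha$ differs from $\gamma'$ in each of the $n-r$ unchanged entries, and $n-r>r$. In both cases we have a contradiction.
\end{proof}

\begin{Cor}\label{c:lattice}
The functions $A_0f,\dots,A_{s-1}f$ are linearly independent. Furthermore, every integer-valued function in their rational span is a linear combination of them with integer coefficients.
\end{Cor}

\begin{proof}
The only vertex of $C\cup C'$ within distance $r$ of $\alpha_r$ is $\gamma$. Thus $(A_if)(\alpha_r)=0$ for $i<r$, while $(A_rf)(\alpha_r)=1$. So the integer matrix $M:=((A_if)(\alpha_r))_{0\leq r,i<s}$ is unitriangular. If $h=\sum_i\lambda_iA_if$, then the column $(\lambda_i)$ is obtained from the column $(h(\alpha_r))$ by applying the integer matrix $M^{-1}$. Both assertions follow.
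\end{proof}

\begin{proof}[Proof of Theorem D]
For a sphere pair we have $A_sf=0$, and for a ball pair we have $(A_0+\dots+A_s)f=0$. Let $W:=\{w\mid E_wf\neq0\}$. In both cases \eqref{e:sum} and \eqref{e:scheme} show that
\[
K_s^m(w-(n-m))=0\quad\text{for all }w\in W.
\]
Hence $|W|\leq s$. The rational span $U$ of the functions $E_wf$ has dimension $|W|$ and contains every $A_if$. By Corollary~\ref{c:lattice} we conclude that $|W|=s$ and that $A_0f,\dots,A_{s-1}f$ is a basis of $U$. Thus $X$ is the translate of $W$ by $m-n$, and (a) holds.

Write $w_1<\dots<w_s$ for the elements of $W$. Each function $q^nE_{w_k}f$ is integer-valued and lies in $U$. By Corollary~\ref{c:lattice} there are integers $N_{ki}$ such that
\[
q^nE_{w_k}f=\sum_{i=0}^{s-1}N_{ki}A_if.
\]
Applying $E_{w_l}$, and recalling that $E_{w_l}f\neq0$, we obtain
\[
\sum_{i=0}^{s-1}N_{ki}K_i^n(w_l)=\begin{cases}q^n,&\text{if }k=l;\\0,&\text{otherwise.}\end{cases}
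\]
Therefore $\det(K_i^n(w_l))$ divides $q^{ns}$. By \eqref{e:det} the same is true of $\Delta(W)=\Delta(X)$, and (b) follows.
\end{proof}

\section{Zeros of binary Krawtchouk polynomials}\label{s:zeros}

We turn to Theorem E. By the \emph{gaps} of a finite set of integers we mean the differences between its consecutive elements. We will see that the hypothesis on $\Delta(X)$ makes the second smallest value of a gap at least $3/2$ times the smallest, and that the difference equation does not allow this.

\subsection{An arithmetic bound}

Our first lemma applies to any set of integers.

\begin{Lem}\label{l:gcd}
Let $X$ be a set of $s\geq2$ integers such that $\Delta(X)$ is a power of $2$, and let $g$ be the greatest common divisor of the gaps of $X$. Then the smallest gap is at most $2g$.
\end{Lem}

\begin{proof}
Let $Z:=\{(x-\min X)/g\mid x\in X\}$ and let $\mu$ be the smallest gap of $Z$; we must show that $\mu\leq2$. Since $\Delta(X)=g^{\binom s2}\Delta(Z)$, the integer $\Delta(Z)$ is a power of $2$. The gaps of $Z$ are not all even, so parity splits $Z$ into two non-empty sets $Z_1$ and $Z_2$, of sizes $a\geq b$ say. Define
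\[
F:=\prod_{z\in Z_1}\prod_{z'\in Z_2}|z-z'|,\qquad G:=\prod_{k=1}^a\prod_{l=a+1}^{s}(l-k).
\]
It follows from \eqref{e:delta} that $\Delta(Z)\,G=\Delta(Z_1)\Delta(Z_2)\,F$. As $F$ is odd, it divides the odd part of $G$.

The $ab$ factors of $G$ have mean $s/2\leq a$, so $G\leq a^{ab}$. For fixed $l$ they are $a$ consecutive integers, so $(a!)^b$ divides $G$. The largest power of $2$ dividing $a!$ is $2^{a-\sigma}$, where $\sigma$ is the sum of the binary digits of $a$, and $2^\sigma\leq a+1$. Hence
\begin{equation}\label{e:upper}
F\leq\bigl((a+1)(a/2)^a\bigr)^b.
\end{equation}

Now fix $z'\in Z_2$ and suppose that exactly $i$ elements of $Z_1$ are less than $z'$. The log-convexity of the gamma function and Stirling's lower bound give
\[
\prod_{z\in Z_1}|z-z'|\geq\mu^a\,i!\,(a-i)!\geq\mu^a\,\Gamma(a/2+1)^2>\mu^a\,\pi a\left(\frac a{2e}\right)^a.
\]
Taking the product over $z'$ and comparing with \eqref{e:upper}, we find that
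\[
(\mu/e)^a<\frac{a+1}{\pi a}<1.
\]
Thus $\mu<e<3$, as required.
\end{proof}

\subsection{The spacing of the zeros}

For the rest of this section we assume that $q=2$, that $s\geq4$, that $m>2s$, and that the zeros $x_1<\dots<x_s$ of $K:=K_s^m$ are integers. The idea of controlling their spacing by means of the difference equation goes back to Best \cite{Best}.

\begin{Lem}\label{l:grow}
Every gap $x_{k+1}-x_k$ is at least $3$. If $k\leq s-2$ and $x_k+x_{k+1}\geq m$, then $x_{k+2}-x_{k+1}>x_{k+1}-x_k$.
\end{Lem}

\begin{proof}
If $K$ vanished at two consecutive integers in $(0,m)$, then \eqref{e:diff} would give $K(0)=0$, which is false. Since $m\neq2s$, the same equation shows that if $K$ vanishes at $x-1$ and $x+1$ then it vanishes at $x$. This proves the first assertion.

Put $u(x):=\binom mx^{1/2}K(x)$ and $c_x:=\sqrt{x(m+1-x)}$. For integers $x$ with $0<x<m$, equation \eqref{e:diff} becomes
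\[
c_{x+1}u(x+1)+c_xu(x-1)=(m-2s)u(x).
\]
Let $J_k$ be the adjacency matrix of the weighted path on $\{x_k+1,\dots,x_{k+1}-1\}$ in which the edge $\{x-1,x\}$ has weight $c_x$. This path has at least one edge. The restriction of $u$ to the path is an eigenvector of $J_k$, and it has constant sign. By the Perron--Frobenius theorem, the spectral radius of $J_k$ is $m-2s$ for every $k$.

Observe that $c_x$ is a strictly decreasing function of $|2x-m-1|$. Suppose that $x_k+x_{k+1}\geq m$ and put $y:=2x_{k+1}-m$. Then $|2x-m-1|\leq y-3$ for the edges of $J_k$, whereas $2x-m-1\geq y+3$ for the edges of $J_{k+1}$. So every weight in $J_{k+1}$ is less than every weight in $J_k$. As the two spectral radii are equal, the path of $J_{k+1}$ must be the longer one.
\end{proof}

The next identity is a discrete form of Stieltjes' equations for the zeros of the Hermite polynomials.

\begin{Lem}\label{l:balance}
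For each $k$ we have
\[
\sum_{l\neq k}\artanh\frac1{x_k-x_l}=\artanh\frac{2x_k-m}m.
\]
\end{Lem}

\begin{proof}
Substituting $x=x_k$ in \eqref{e:diff} and factorising $K$, we get
\[
\prod_{l\neq k}\frac{x_k-x_l+1}{x_k-x_l-1}=\frac{x_k}{m-x_k}.
\]
All of the factors are positive by Lemma~\ref{l:grow}, and we take logarithms.
\end{proof}

\subsection{Proving Theorem E}

We can now combine the three lemmas.

\begin{proof}[Proof of Theorem E]
Suppose, for a contradiction, that $m>2s$, and put $r:=\lfloor s/2\rfloor\geq2$. By symmetry the gaps of $X$, read from left to right, are
\[
d_r,\dots,d_2,d_1,d_2,\dots,d_r\qquad\text{or}\qquad d_r,\dots,d_2,d_1,d_1,d_2,\dots,d_r,
\]
according as $s$ is even or odd. Lemma~\ref{l:grow} gives $3\leq d_1<d_2<\dots<d_r$. With $g$ as in Lemma~\ref{l:gcd} we have $d_1\leq2g$ and $d_2\geq d_1+g$. Hence
\begin{equation}\label{e:rho}
\rho:=d_2/d_1\geq3/2.
\end{equation}
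Let $y_1<\dots<y_r$ be the numbers $2x-m$ with $x\in X$ and $x>m/2$. We will obtain incompatible upper and lower bounds for
\[
T:=d_1\artanh(y_1/m).
\]

We begin with the upper bound. By \eqref{e:rho} we have $y_{j+1}-y_j=2d_{j+1}\geq3d_1$. If $s=2r$, then $y_1=d_1$ and so $y_j\geq(3j-2)d_1$. Now \eqref{e:squares} yields
\[
\tfrac12r(6r^2-3r-1)\,d_1^2\leq mr(2r-1),\quad\text{whence}\quad\frac{d_1y_1}m\leq\frac2{3r-\frac1{2r-1}}.
\]
If $s=2r+1$, then $y_1=2d_1$ and so $y_j\geq(3j-1)d_1$. In this case \eqref{e:squares} yields
\[
\tfrac12r(6r^2+3r-1)\,d_1^2\leq mr(2r+1),\quad\text{whence}\quad\frac{d_1y_1}m\leq\frac4{3r-\frac1{2r+1}}.
\]
Both bounds decrease with $r$. So $d_1y_1/m$ is at most $6/17$ if $s$ is even, at most $20/29$ if $s=5$, and at most $14/31$ if $s\geq7$ is odd. Since $d_1\geq3$, it follows that $y_1/m<1/4$ in every case. For $0<t<1/4$ we have $\artanh t\leq t/(1-t^2)<16t/15$. Therefore
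\begin{equation}\label{e:T}
T<\begin{cases}32/85,&\text{if $s$ is even;}\\64/87,&\text{if $s=5$;}\\224/465,&\text{if $s\geq7$ is odd.}\end{cases}
\end{equation}

For the lower bound we apply Lemma~\ref{l:balance} at the least zero greater than $m/2$. Let $L_1<\dots<L_{s-r}$ be its distances to the zeros on its left, and let $R_1<\dots<R_{r-1}$ be its distances to those on its right. We set $1/R_j:=0$ for $j\geq r$. The pattern of gaps shows that $1/L_j\geq1/R_j$ for all $j\leq s-r$. As $\artanh$ has derivative at least $1$, we deduce that
\[
T=d_1\sum_{j=1}^{s-r}\left(\artanh\frac1{L_j}-\artanh\frac1{R_j}\right)\geq\frac{d_1}{L_1}-\frac{d_1}{R_1}+\frac{d_1}{L_2}-\frac{d_1}{R_2}.
\]
Here $L_1=d_1$, $R_1=d_2$ and $1/R_2\leq1/(2d_2)$. There are three cases. In each of them the bound is an increasing function of $\rho$, and we use \eqref{e:rho}.
\begin{itemize}
\item[(a)] If $s$ is even, then $L_2=d_1+d_2$ and $T\geq1+\frac1{1+\rho}-\frac3{2\rho}\geq\frac25$.
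\item[(b)] If $s=5$, then $L_2=2d_1$ and $1/R_2=0$, so $T\geq\frac32-\frac1\rho\geq\frac56$.
\item[(c)] If $s\geq7$ is odd, then $L_2=2d_1$ and $T\geq\frac32-\frac3{2\rho}\geq\frac12$.
\end{itemize}
Each of these contradicts \eqref{e:T}.
\end{proof}

\section{Ball pairs and sphere pairs}\label{s:pairs}

In this final section we return to codes and establish Theorems A, B and C.

\subsection{Radius at least three}

Since Theorem D makes no distinction between the two kinds of pair, one argument serves for both.

\begin{proof}[Proof of Theorems A and B]
Suppose that $H(n,q)$ contains a ball pair or a sphere pair of radius $s\geq3$ and reduced length $m$, and recall that $m\geq2s$. By Theorem D (a) the set $X$ of zeros of $K_s^m$ consists of integers, so $q=2$ by Theorem~\ref{t:hong}. Theorem D (b) now shows that $\Delta(X)$ is a power of $2$.

If $m=2s$, then we have a ball pair with $n=2s+1$. Each code consists of two antipodal vertices, and Theorem A (1) holds.

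Suppose that $m>2s$. Then $s=3$ by Theorem E. From \eqref{e:rec} we have $P_3=y(y^2-(3m-2))$. So both gaps of $X$ are equal to $h:=\frac12\sqrt{3m-2}$, and $\Delta(X)=h^3$. Thus $h$ is a power of $2$ and $3m-2=4^j$ for some $j$, where $j\geq3$ because $m>6$. Putting $n=m+1$ gives Theorem A (2), and putting $n=m$ gives the first assertion of Theorem B. The second follows because equivalent codes have the same minimum distance.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:tile}]
Two partitions of the same set have the same number of parts. If this number is at least two, then the centres form $s$-error-correcting codes and Theorem A applies. Otherwise there is nothing to prove.
\end{proof}

\subsection{Radius two}

We need a way of passing from one kind of pair to the other. For $s=1$ the construction below is familiar from the theory of bitrades (see \cite{MS}).

\begin{Lem}\label{l:extend}
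If $H(n,2)$ contains a sphere pair of radius $s$, then $H(n+1,2)$ contains a ball pair of radius $s$.
\end{Lem}

\begin{proof}
Let $C,C'$ be a sphere pair, and put $D:=C\setminus C'$ and $D':=C'\setminus C$. The spheres of radius $s$ about the words of either code are disjoint. Hence $S_s(D)=S_s(D')$, and both $D$ and $D'$ are non-empty.

Let $\gamma\in D$ and $\gamma'\in D'$, and put $t:=d(\gamma,\gamma')\geq1$. Some vertex of $S_s(\gamma')$ is at distance $|t-s|$ from $\gamma$. This vertex is an $s$-neighbour of $C$, so $|t-s|\geq s$ and $t\geq2s$. It follows that
\[
(D\times\{0\})\cup(D'\times\{1\})\qquad\text{and}\qquad(D\times\{1\})\cup(D'\times\{0\})
\]
are distinct $s$-error-correcting codes. Both have decoding region
\[
\bigl(B_{s-1}(D)\cup B_{s-1}(D')\cup S_s(D)\bigr)\times\{0,1\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem C]
We have
\[
2K_2^m(x)=q^2x^2-q\bigl(2(q-1)m-q+2\bigr)x+(q-1)^2m(m-1).
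\]
So the difference $u$ of the two zeros satisfies $q^2u^2=q^2+4(q-1)(m-1)$. Since $u=\Delta(X)$, part (a) follows from Theorem D.

For $q=2$ this says that $m=u^2$ is a power of $4$. As $n\geq5$, the conditions in (b) are necessary.

For sufficiency we recall Hawtin's example \cite{Haw}. Let $n=4^j$ with $j\geq2$. The extended Preparata code $C$ of length $n$ has $2^n/n^2$ codewords and minimum distance $6$. It lies in the extended Hamming code $\mathcal H$, which is linear with $2^{n-1}/n$ codewords (see \cite{BLW}). Every vertex of $S_2(C)$ has even weight and lies outside $\mathcal H$. Since
\[
|S_2(C)|=\frac{2^n}{n^2}\binom n2=2^{n-1}-|\mathcal H|,
\]
the set $S_2(C)$ consists of all such vertices, and so it is invariant under translation by $\mathcal H$. Choose $\beta\in\mathcal H$ with $C+\beta\neq C$. Then $C$ and $C+\beta$ form a sphere pair, and Lemma~\ref{l:extend} gives a ball pair of length $4^j+1$. Finally, two translates of the repetition code form a ball pair of length $5$.
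\end{proof}

\subsection{The case \texorpdfstring{$s=3$}{s=3}}

A binary perfect code forms a ball pair with its translate by a vector of weight $1$. For such a code the lengths in Theorem A (2) are easily dealt with. The size $(n+1)(n^2-n+6)/6$ of a ball of radius $3$ must be a power of $2$, so the odd part $(2^{2j-3}+1)/3$ of $n+1$ divides $3$. This leaves only $j=3$ and $n=23$.

This argument is not available for a general pair. The natural substitute is the design of \cite{Haw}, which for a binary sphere pair of radius $3$ is a Steiner system $S(3,6,m)$. However, its divisibility conditions
\[
4\mid m-2,\qquad 20\mid(m-1)(m-2),\qquad 120\mid m(m-1)(m-2)
\]
hold whenever $m=(4^j+2)/3$, so they exclude nothing further. The smallest open case of Question~\ref{q:three} is $m=86$.

\end{document}
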